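\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{keylemma}[lemma]{Keylemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\ZW}{\mathbf Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\stru}[2]{#1{\frown}#2}

\begin{document}

\title[Finite type invariants in rank one]{Finite type invariants of $3$-manifolds of rank one and the signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the rational finite type invariants of closed $3$-manifolds with $H_1=\Z$, taken in all degrees together, do not determine the signature function, and hence do not determine the Blanchfield form. For aspherical Seifert manifolds we show that they carry exactly the same information as the Alexander polynomial and one Dedekind sum. For every manifold with $H_1=\Z$ and non-trivial Alexander polynomial, they determine the equivariant two-loop invariant and the Casson invariant of a homology sphere summand. The LMO-invariant sees neither.

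\bigskip
\noindent Mathematics Subject Classification (2020): 57K16, 57K31, 57K14.
\end{abstract}

\maketitle

\section*{Introduction}

Surgery on $Y$-graphs gives a theory of finite type invariants for all compact $3$-manifolds (\cite{Hab}, \cite{GGP}). For homology spheres, the $\Q$-valued invariants of this theory are the coefficients of the LMO-invariant (\cite{LMO}). In rank one the LMO-invariant collapses to the Alexander polynomial~$\Delta$. This was shown by Garoufalidis and Habegger for $H_1=\Z$ (\cite{GaH}) and by Lieberum in general (\cite{Lie}). Their results leave open how much the finite type invariants themselves know about such a manifold. We answer this question for the invariants that come next after~$\Delta$, when $H_1=\Z$:
$$
\begin{array}{|l|c|c|}
\hline
\mbox{Invariant} & \mbox{determined} & \mbox{determined by all}\\
 & \mbox{by LMO} & \mbox{finite type invariants}\\
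\hline\hline
\mbox{Alexander polynomial} & \mbox{yes} & \mbox{yes}\\
\hline
\mbox{signature, Blanchfield form} & \mbox{no} & \mbox{no (Theorem~\ref{t:sign})}\\
\hline
\mbox{two-loop invariant, if $\Delta\neq1$} & \mbox{no} & \mbox{yes (Theorem~\ref{t:twoloop})}\\
\hline
\end{array}
$$

A \emph{marked manifold} is a closed connected oriented $3$-manifold~$M$ with an isomorphism $\mu:H_1(M)\to\Z$. Surgery on $Y$-graphs transports the marking. A $\Q$-valued invariant of marked manifolds has \emph{degree}~$\leq n$ if its alternating sum over the sublinks of any $n+1$ disjoint $Y$-graphs vanishes. We write $M\sim M'$ if all such invariants, of all degrees, agree on $M$ and~$M'$. Invariants that ignore the marking are a special case.

\begin{theorem}\label{t:sign}
For every $t\geq1$ there are $2^t$ aspherical marked manifolds $M_1\sim M_2\sim\dots\sim M_{2^t}$ whose Levine--Tristram signature functions are non-zero and pairwise different, even up to sign. Each of them also satisfies $M_i\sim-M_i$.
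\end{theorem}

In particular these manifolds have different Blanchfield forms, and no two of them are homology cobordant. The smallest pair produced by the proof consists of the Seifert manifolds with invariants
$$\Bigl(\tfrac7{25},\tfrac5{26},\tfrac{343}{650}\Bigr)\qquad\mbox{and}\qquad\Bigl(\tfrac{18}{25},\tfrac5{26},\tfrac{57}{650}\Bigr).$$
Theorem~\ref{t:sign} follows from a complete classification. Let $s(M)$ be the sum of the Dedekind sums of the exceptional fibres of a Seifert manifold~$M$.

\begin{theorem}\label{t:seifert}
Let $M$ and $M'$ be aspherical Seifert fibred marked manifolds. Then $M\sim M'$ if and only if $\Delta(M)=\Delta(M')$ and $s(M)=s(M')$.
\end{theorem}

The ``only if'' part rests on a result about arbitrary marked manifolds. Present $M$ by $0$-surgery on a knot~$K$ in an integral homology sphere. The two-loop part of the \AA rhus invariant of~$K$ is a rational function $R_K$ of $e^a,e^b,e^c$, where $a+b+c=0$ (\cite{Kri}, \cite{GaK}). Put
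\begin{equation}\label{e:K}
\psi(a)=\frac12\frac{d}{da}\log\frac{\sinh^2(a/2)}{\Delta(e^a)},\qquad
\K f=\sum_{\rm cyclic}f(a)\bigl(\psi(b)+\psi(c)\bigr).
\end{equation}
By the \emph{two-loop invariant} we mean the class of $R_K$ modulo the functions $\K f$, where $f$ is odd, regular at $a=0$, and rational in~$e^a$.

\begin{theorem}\label{t:twoloop}
Let $M$ be a marked manifold with $\Delta(M)\neq1$. The two-loop invariant depends only on~$M$, and is determined by the finite type invariants of~$M$. If $P$ and $P'$ are integral homology spheres with $M\#P\sim M\#P'$, then their Casson invariants are equal.
\end{theorem}

Finite type invariants only see $R_K$ modulo $\K f$ for \emph{all} odd power series~$f$. The content of Theorem~\ref{t:twoloop} is that this much larger ambiguity loses nothing.

Bar-Natan and Lawrence (\cite{BaL}) computed the LMO-invariant of Seifert fibred rational homology spheres. They found that it separates the integral homology spheres among them, but fails to separate others when Dedekind sums coincide. We use their calculus. In rank one, the coincidences survive with torsion-free homology, and they affect all rational finite type invariants. Our examples are mapping tori of powers of one periodic map, like those of Hempel (\cite{Hem}). Equivariant two-loop invariants of rank one manifolds were introduced by Ohtsuki (\cite{Oht}) and Lescop (\cite{Les}), and our definition is modelled on theirs. The total derivatives used below are Garoufalidis' brane relation (\cite{Ga1}). Their interpretation through integration by parts and changes of variables is taken from \cite{BGRT} and \cite{CaM}.

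Our results concern rational coefficients and $H_1=\Z$. They do not decide whether finite type invariants separate integral homology spheres or knots in~$S^3$. Nor do they answer the question of~\cite{Ga2} on signatures of knots, of which Theorem~\ref{t:sign} settles the analogue for closed manifolds.

Sections~\ref{s:seifert}--\ref{s:univ} treat Seifert manifolds, total derivatives of diagrams, and a universal invariant of marked manifolds. The three theorems are proven in Section~\ref{s:proofs}.

\section{Seifert manifolds and the signature}\label{s:seifert}

Every marked manifold~$M$ is obtained by $0$-surgery on an oriented knot~$K$ in an integral homology sphere, with $\mu$ equal to~$1$ on the meridian. The Alexander polynomial and the Levine--Tristram signature function of~$K$ depend only on~$M$. We normalize $\Delta(t)=\Delta(t^{-1})$ and $\Delta(1)=1$.

Suppose that $M$ is the mapping torus of a periodic map $\varphi\neq\mathrm{id}$ of a closed surface~$F$. The jumps of the signature function are then given by the signatures of the hermitian intersection form on the eigenspaces of $\varphi_*$ on $H_1(F;\mathbb C)$ (\cite{Mat}). So they determine the equivariant signature of~$\varphi$. By the $G$-signature theorem (see~\cite{HiZ}) this is
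\begin{equation}\label{e:Gsign}
\pm i\sum_p\cot(\alpha_p/2),
\end{equation}
where $p$ runs over the fixed points of~$\varphi$ and $\alpha_p$ is the rotation angle at~$p$.

Let $0<q_i<\ell_i$ be coprime integers for $1\leq i\leq n$, and assume that $b_0=\sum q_i/\ell_i$ is an integer. Denote by $M(q_1/\ell_1,\dots,q_n/\ell_n)$ the result of surgery on a $b_0$-framed unknot and on $n$ of its meridians, with coefficients~$\ell_i/q_i$. A Seifert manifold with $H_1=\Z$ has base~$S^2$ and Euler number~$0$, so it is of this form. It is the mapping torus of a periodic map. If it is aspherical, then the fibre has positive genus, and $\Delta\neq1$. Put $s(M)=\sum_is(q_i,\ell_i)$.

Expand $\ell/q=a_1-1/(a_2-\dots-1/a_m)$ with all $a_j\geq2$, and let $0<q^*<\ell$ be the inverse of $q$ modulo~$\ell$. We use the formula (\cite{HiZ})
\begin{equation}\label{e:dedekind}
12\,s(q,\ell)=\frac{q+q^*}{\ell}+\sum_{j=1}^m(a_j-3).
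\end{equation}
Since $s(q^*,\ell)=s(q,\ell)=-s(-q,\ell)$, the Dedekind sum vanishes when $q^2\equiv-1\pmod\ell$.

\begin{lemma}\label{l:examples}
For every $t\geq1$ there are $2^t$ aspherical Seifert manifolds with $H_1=\Z$, with the same orders of exceptional fibres, and with $s=0$, whose signature functions are non-zero and pairwise different up to sign.
\end{lemma}

\begin{proof}
Let $k$ be a product of $t$ different primes congruent to $1$ modulo~$4$. Put $\ell=k^2$, $m=k^2+1$ and $N=\ell m$. There are $2^t$ square roots $q$ of $-1$ modulo~$\ell$. For each of them define $0<r<N$ by $r\equiv-(qm+k\ell)\pmod N$, and let
$$M_q=M(q/\ell,\;k/m,\;r/N).$$
We have $m\equiv1\pmod\ell$ and $\ell\equiv k^2\equiv-1\pmod m$. Hence $r^2\equiv-1\pmod N$, and all three Dedekind sums vanish.

The group $H_1(M_q)$ has generators $h,m_1,m_2$, where $h$ is the regular fibre, and relations $\ell m_1+qh=0$ and $m\,m_2+kh=0$. The relation of the third exceptional fibre follows from these. The minors $\ell m$, $\ell k$, $mq$ have no common factor. So $H_1(M_q)=\Z$, and $h$ is $N$ times a generator. The base orbifold is hyperbolic, so $M_q$ is aspherical.

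The monodromy has order~$N$. The exceptional fibres correspond to orbits of sizes $m$, $\ell$ and~$1$. Thus there is exactly one fixed point. As $r^*\equiv-r$, its rotation angle is $\pm2\pi r/N$. By~(\ref{e:Gsign}), the signature function is non-zero, and it determines $\pm r$ modulo~$N$ even if it is only known up to sign. Finally, $r\equiv k\not\equiv-k\pmod m$ and $r\equiv-q\pmod\ell$, so $\pm r$ determines~$q$.
\end{proof}

\section{Unitrivalent diagrams and total derivatives}\label{s:diagrams}

We consider unitrivalent diagrams without skeleton and with coloured legs, modulo the relations (AS) and (IHX). Components without legs are allowed, and the product is disjoint union. The \emph{degree} of a diagram is its number of trivalent vertices. A strut with colours $x$ and~$y$ is written $\stru xy$. Let $\A$ be the completed $\Q$-algebra of diagrams without struts whose legs all have the colour~$x$. It is freely generated by its connected part and finite-dimensional in each degree.

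For a diagram~$D$, let $\partial_D$ be the operator that glues all legs of~$D$ to some of the $x$-legs of its argument, in all possible ways. Gluing all legs on both sides gives the pairing $\langle\cdot,\cdot\rangle$.

Let $u$ be a diagram without struts that has one leg of colour~$*$ and all other legs of colour~$x$. Define $\partial u\in\A$ as the sum of all ways of gluing the $*$-leg to an $x$-leg. The closed span $\D\subset\A$ of these elements is the space of \emph{total derivatives}. It is graded by the degree. We write $\equiv$ for equality modulo~$\D$.

If all diagrams in $D\in\A$ have an even number of legs, then
\begin{equation}\label{e:parts}
A\cdot\partial_DB\equiv(\partial_DA)\cdot B\qquad(A,B\in\A).
\end{equation}
Indeed, moving one leg of~$D$ from $B$ to~$A$ changes the sign, modulo a total derivative.

An oriented edge labelled by $a^j$ stands for an edge with $j$ legs attached on one side. In Lie algebra notation it is $X^j$, where $X=\ad x$. We use three kinds of diagrams.
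\begin{itemize}
\item For an even series~$g$ with $g(0)=0$, the wheel $\omega_g=\tr g(X)$.
\item For an odd series~$f$, the loop with a stem $v_f=\tr(f(X)\ad *)$.
\item For a series $p(a,b,c)$ with $a+b+c=0$, the theta graph $\theta(p)$, whose three edges carry the variables $a,b,c$. If $T$ is the structure tensor, then $\theta(p)=\langle p(X_1,X_2,X_3)T,T\rangle$.
\end{itemize}
The $\omega_g$ exhaust the connected one-loop part of~$\A$. The $v_f$ exhaust the connected one-loop diagrams with one $*$-leg. The map $\theta$ factors through symmetrization, and identifies the even symmetric series in $a,b,c$ with the connected two-loop part of~$\A$ (see~\cite{Roz}). Let $\Theta=-\theta(1)$ be the result of joining the two legs of~$\omega_{a^2}$.

For an even series~$g$ with $g(0)=0$ put $\psi_g(a)=1/a+g'(a)$. Define $\K_g$ by the second formula in~(\ref{e:K}), with $\psi_g$ in place of~$\psi$.

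\begin{lemma}\label{l:div}
We have $\partial(v_f\exp\omega_g)=\frac13\,\theta(\K_gf)\exp\omega_g$.
\end{lemma}

\begin{proof}
For series $A,B$ and an orthonormal basis~$(e_k)$, antisymmetry gives
$$\sum_k\tr\bigl(A(X)\ad e_k\,B(X)\ad e_k\bigr)=-\theta\bigl(A(-a)B(b)\bigr).$$
So gluing the stem of~$v_f$ to its own legs yields
$$-\theta\Bigl(\frac{f(b)-f(-a)}{a+b}\Bigr)=\theta\Bigl(\frac{f(a)+f(b)}c\Bigr).$$
Gluing the stem to the legs of~$\omega_g$ yields the dumbbell
$$\sum_{i,j}\bigl\langle[e_i,f(X)e_i],[e_j,g'(X)e_j]\bigr\rangle.$$
Apply (IHX) to its middle edge. Since $g'$ is odd, both resulting terms are $\theta(f(a)g'(b))$. Add the two contributions and symmetrize. The computation uses only (AS) and (IHX), so it is valid for diagrams.
\end{proof}

\begin{lemma}\label{l:twoloop}
Let $S,S'\in\A$ be series of connected diagrams such that $\exp S\equiv\exp S'$. Then $S$ and $S'$ have the same one-loop part~$\omega_g$. Their two-loop parts differ by $\theta(\K_gf)$ for an odd power series~$f$.
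\end{lemma}

\begin{proof}
Call minus the Euler characteristic of a diagram its \emph{weight}. A tree that is not a strut and has at most one $*$-leg vanishes by~(AS). So all weights are $\geq0$, also in the presence of a $*$-leg. Since $\partial$ raises the weight by one, $\D$ is graded by the weight and has no part of weight~$0$. The weight~$0$ part of $\exp S$ is $\exp\omega_g$. This proves the first claim.

For odd $k\geq1$, the polynomial
$$\K_0(a^k)=-\frac{a^{k+2}+b^{k+2}+c^{k+2}}{abc}$$
is non-zero and homogeneous of degree $k-1$. The series $\K_g(a^k)$ differs from it by terms of higher degree. Choose a graded complement~$C$ to the image of~$\K_0$. By induction on the degree, every even symmetric series~$R$ can uniquely be written as
$$R=\K_gf+\pi_g(R),\qquad\pi_g(R)\in C.$$
Each coefficient of $\pi_g(R)$ is linear in finitely many coefficients of~$R$, and polynomial in finitely many coefficients of~$g$.

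The weight~$1$ part of~$\A$ is the completed tensor product of the connected two-loop part with the algebra of wheels. Hence it carries a continuous linear map~$\Pi$ with
$$\Pi(\theta(R)\exp\omega_g)=\pi_g(R)\qquad\mbox{for all $R$ and $g$}.$$
The elements $\exp\omega_g$ span a dense subspace of the algebra of wheels. So Lemma~\ref{l:div} shows that $\Pi$ vanishes on the weight~$1$ part of~$\D$. Applying $\Pi$ to $\exp S-\exp S'$ gives the second claim.
\end{proof}

For an Alexander polynomial~$\Delta$ put
\begin{equation}\label{e:g}
g_\Delta(a)=\log\frac{\sinh(a/2)}{a/2}-\frac12\log\Delta(e^a).
\end{equation}
Then $\psi_{g_\Delta}$ and $\K_{g_\Delta}$ are the $\psi$ and $\K$ of Equation~(\ref{e:K}).

\begin{keylemma}\label{kl:rigid}
Assume that $\Delta\neq1$. Let $f\in\Q[[a]]$ be odd, and suppose that
$$R=\K f=\frac{p(e^a,e^b,e^c)}{\Delta(e^a)\Delta(e^b)\Delta(e^c)}$$
for a Laurent polynomial~$p$ over~$\Q$. Then $f$ is a rational function of~$e^a$. If $R$ is constant, then $R=0$.
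\end{keylemma}

\begin{proof}
Write $\psi(a)=1/a+\psi_1a+\cdots$ and $f(a)=f_1a+\cdots$. Substitute $a=z-\epsilon$, $b=-z-\epsilon$, $c=2\epsilon$. Since $f$ and $\psi$ are odd,
\begin{align*}
R={}&\psi(2\epsilon)\bigl(f(z-\epsilon)-f(z+\epsilon)\bigr)+f(2\epsilon)\bigl(\psi(z-\epsilon)-\psi(z+\epsilon)\bigr)\\
&-f(z-\epsilon)\psi(z+\epsilon)-f(z+\epsilon)\psi(z-\epsilon).
\end{align*}
Let $R_0$ and $R_2$ be the coefficients of $\epsilon^0$ and $\epsilon^2$ in~$R$. Like~$\psi$, they lie in the differential field $\mathbb F=\Q(e^z)$. We obtain
\begin{align}
f'+2\psi f&=-R_0,\label{e:first}\\
\tfrac16f'''+\psi f''+(4\psi_1-2\psi')f'+\psi''f+4f_1\psi'&=-R_2.\label{e:second}
\end{align}
By~(\ref{e:first}), modulo~$\mathbb F$ the derivatives $f'$, $f''$, $f'''$ are equal to
$$-2\psi f,\qquad(4\psi^2-2\psi')f,\qquad(12\psi\psi'-2\psi''-8\psi^3)f.$$
Inserting this in~(\ref{e:second}) shows that $Ef\in\mathbb F$, where
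$$E=\tfrac23\psi''+4\psi\psi'+\tfrac83\psi^3-8\psi_1\psi=\frac{y'''-12\psi_1y'}{3y},\qquad y=\frac{\sinh^2(z/2)}{\Delta(e^z)}.$$
Since $\Delta\neq1$ and $\Delta(1)=1$, the function~$y$ has a pole $z_0\in\mathbb C$, of some order $\nu\geq1$. Solutions of $y'''=12\psi_1y'$ are entire, so $E\neq0$. Therefore $f\in\mathbb F$.

Now let $R$ be constant. The equation $\K f=R$ is an identity of meromorphic functions. At $z_0$ the function $2\psi$ has a simple pole with residue~$-\nu$. If $f$ had order $k\leq0$ at~$z_0$, the left side of~(\ref{e:first}) would have a pole there, because $k-\nu\neq0$. So $f(z_0)=0$. Evaluating~(\ref{e:first}) at $z_0$ and at~$0$ gives
$$(1-\nu)f'(z_0)=-R=3f_1.$$
For generic fixed~$a$, the residue of $\K f$ at $c=z_0$ is a non-zero multiple of $f(a)+f(-a-z_0)$, and it must vanish. Thus $f$ has period~$z_0$, and $f'(z_0)=f_1$. Hence $(2+\nu)f_1=0$ and $R=0$.
\end{proof}

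Both conclusions fail for $\Delta=1$. In this case the addition formula for $\coth$ shows that $f(a)=\frac d{da}\bigl(a\coth(a/2)\bigr)$ satisfies $\K f=-1$.

\section{A universal invariant of marked manifolds}\label{s:univ}

Let $L$ be a link with integral framing in a rational homology sphere. Denote by $Z(L)$ its \AA rhus invariant (\cite{BGRT}). We write it as a series of diagrams with one colour for each component, modulo the link relations. For a single colour these relations are vacuous. The series $Z(L)$ is the exponential of a series of connected diagrams, and its strut part is $\exp(\frac12\sum l_{ij}\,\stru{x_i}{x_j})$, where $(l_{ij})$ is the linking matrix. Deleting a component amounts to setting its colour equal to~$0$.

We recall the formal Gaussian integral. Let $P$ be free of struts, let $(l^{ij})$ be the inverse of $(l_{ij})$, and let the $s_i$ be linear combinations of colours that are not integrated. Then
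\begin{multline}\label{e:gauss}
\int P\exp\Bigl(\tfrac12\sum l_{ij}\,\stru{y_i}{y_j}+\sum\stru{s_i}{y_i}\Bigr)dy\\
=\exp\Bigl(-\tfrac12\sum l^{ij}\,\stru{s_i}{s_j}\Bigr)\cdot\Bigl(e^{-\frac12\sum l^{ij}\partial_i\partial_j}P\Bigr)\Big|_{y_i=-\sum_jl^{ij}s_j},
\end{multline}
where $\partial_i\partial_j$ glues a $y_i$-leg to another leg of colour~$y_j$ in all ways. The integral obeys Fubini's theorem and integration by parts (\cite{BGRT}).

Let $\Omega=\exp\omega_g$ with $g(a)=\frac12\log\frac{\sinh(a/2)}{a/2}$. Write $\Omega_y$ for this series with legs coloured by~$y$. The normalized wheeled invariant is
$$\ZW(L)=\langle\Omega,\Omega\rangle\prod_y(\partial^{\,y}_\Omega)^{-1}Z(L),$$
where $y$ runs over the colours and $\partial^{\,y}_\Omega$ acts on the $y$-legs. The following rules are consequences of the wheels and wheeling theorems (\cite{BLT}, \cite{BaL}).

\begin{fact}\label{f:rules}
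\begin{enumerate}
\item The $0$-framed unknot has $\ZW=\Omega$.
\item Raising the framing of the component~$y$ by one multiplies $\ZW$ by $\exp(\frac12\stru yy-\Theta/48)$.
\item Adding a $0$-framed meridian~$z$ to the component~$y$, with linking number~$\pm1$, multiplies $\ZW$ by $\Omega_y^{-1}\exp(\pm\stru yz)$.
\item Surgery on components $y_1,\dots,y_k$, whose linking matrix is invertible and has signature~$\sigma$, replaces $\ZW$ by $e^{\sigma\Theta/16}\int\Omega_{y_1}\cdots\Omega_{y_k}\ZW\,dy$.
\item We have $\partial_D\Omega=\langle D,\Omega\rangle\Omega$. In particular $\partial_{\stru xx}\Omega=(\Theta/24)\,\Omega$.
\end{enumerate}
\end{fact}

For links, finite type invariants are defined by $Y$-graphs in the exterior. We need the universality of~$Z$ in the following form (\cite{CHM}, Section~7, applied to bottom tangles).

\begin{fact}\label{f:univ}
\begin{enumerate}
\item The invariants of degree~$\leq n$ of $0$-framed knots in integral homology spheres are exactly the linear functions of the part of $Z$ of degree~$\leq n$.
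\item Let $L\subset S^3$ be a framed link, and let $D$ be a diagram of degree~$n$ without struts, coloured by the components of~$L$. There is a linear combination of links, obtained from~$L$ by surgery on $Y$-graphs, on which the strut-free part of~$Z$ equals $D$ plus terms of degree~$>n$.
\end{enumerate}
\end{fact}

For a framed knot~$K$ with self-linking number~$0$ in a rational homology sphere, put
$$\rho_K(x)=\Omega\cdot\ZW(K)\in\A.$$
It arises from $Z(K)$ by a linear automorphism of~$\A$ that is the identity modulo terms of higher degree. So Fact~\ref{f:univ}(1) also holds for~$\rho$. Equation~(\ref{e:parts}) and Fact~\ref{f:rules}(5) give
\begin{equation}\label{e:unwheel}
\rho_K\equiv\Omega\cdot Z(K).
\end{equation}

Suppose that surgery on~$K$ yields the marked manifold~$M$, and let $N\neq0$ be the value of~$\mu$ on the meridian of~$K$. Let $J$ be a framed knot in the exterior of~$K$ with $\mu(J)=1$. Surgery on $K\cup J$ gives an integral homology sphere. In it, let $K'$ be a $0$-framed meridian of~$J$, oriented so that its linking number with~$J$ before the surgery is~$-1$. Surgery on~$K'$ cancels~$J$, so $K'$ is another presentation of the marked manifold~$M$. Every presentation of~$M$ by a knot in an integral homology sphere arises in this way: take for $J$ the core of its surgery torus.

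Before the surgery, the linking number of $K$ and~$J$ is~$1/N$. Let $r$ be the self-linking number of~$J$. Colour $K$, $J$, $K'$ by $x$, $y$, $z$, and define a strut-free series~$P$ by
\begin{equation}\label{e:P}
\partial^{\,y}_\Omega\bigl(\Omega_x\ZW(K\cup J)\bigr)=P(x,y)\exp\Bigl(\tfrac1N\,\stru xy+\tfrac r2\,\stru yy\Bigr).
\end{equation}

\begin{lemma}\label{l:change}
We have $P(x,0)=\rho_K(x)$ and
$$\rho_{K'}(z)=\Bigl(e^{-N\partial_x\partial_y+\frac12rN^2\partial_x\partial_x}P\Bigr)(Nz,0).$$
In particular $\rho_{K'}(z)\equiv\rho_K(Nz)$.
\end{lemma}

\begin{proof}
The operator $\partial^{\,y}_\Omega$ in~(\ref{e:P}) undoes the wheeling of~$J$. So setting $y=0$ deletes~$J$, which gives the first formula.

Put $F=\Omega_x\ZW(K\cup J)$. The linking matrix of $K\cup J$ has signature~$0$. Parts (3) and~(4) of Fact~\ref{f:rules} and integration by parts in~$y$ give
\begin{align*}
\rho_{K'}(z)&=\Omega_z\int F\,e^{-\stru yz}\,dx\,dy=\int F\,\partial^{\,y}_\Omega\bigl(e^{-\stru yz}\bigr)\,dx\,dy\\
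&=\int(\partial^{\,y}_\Omega F)\,e^{-\stru yz}\,dx\,dy.
\end{align*}
The inverse of the linking matrix is $\left(\begin{smallmatrix}-rN^2&N\\N&0\end{smallmatrix}\right)$. The second formula now follows from~(\ref{e:gauss}). Every term of the exponential except the first ends with a gluing to all $x$-legs, so it contributes a total derivative.
\end{proof}

By Lemma~\ref{l:change}, the class
$$I(M)=[\rho_K(Nx)]\in\A/\D$$
depends only on the marked manifold~$M$.

\begin{prop}\label{p:univ}
We have $M\sim M'$ if and only if $I(M)=I(M')$.
\end{prop}

\begin{proof}
Present marked manifolds by knots in integral homology spheres. Any $Y$-graphs in~$M$ can be moved into the exterior of the knot. By Fact~\ref{f:univ}(1), a linear form on $\A/\D$ that vanishes in degrees~$>n$ therefore gives an invariant of degree~$\leq n$. Such forms separate the points of $\A/\D$. Hence $M\sim M'$ implies $I(M)=I(M')$.

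Conversely, let $\phi$ be an invariant of degree~$\leq n$ of marked manifolds. By Fact~\ref{f:univ}(1), its value on the surgery on~$K$ is $W(\rho_K)$, for a linear form~$W$ on~$\A$ that vanishes in degrees~$>n$. It suffices to show that $W(\D)=0$. We use descending induction on the degree.

Let $u$ be a diagram of degree~$d$ with one $*$-leg, and assume that $W$ vanishes on the part of~$\D$ of degree~$>d$. Recolour the $*$-leg by~$y$, and apply Fact~\ref{f:univ}(2) to the $0$-framed positive Hopf link. We obtain links $K_j\cup J_j$ in integral homology spheres, with $N=1$ and $r=0$, and numbers~$c_j$, such that the series $P_j$ of~(\ref{e:P}) satisfy
$$\sum c_jP_j=u+(\mbox{terms of degree}>d).$$
By Lemma~\ref{l:change}, the element $\sum c_j(\rho_{K_j'}-\rho_{K_j})$ lies in~$\D$ and equals $-\partial u$ plus terms of degree~$>d$. It is annihilated by~$W$, because $K_j$ and $K_j'$ present the same marked manifold. Hence $W(\partial u)=0$.
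\end{proof}

\section{Proofs of Theorems~\ref{t:sign}, \ref{t:seifert} and~\ref{t:twoloop}}\label{s:proofs}

Let $M$ be presented by a knot~$K$ in an integral homology sphere. By the Melvin--Morton--Rozansky theorem in the form of~\cite{Lie}, Theorem~2, and by the rationality theorem (\cite{Kri}, \cite{GaK}), we have
\begin{equation}\label{e:loops}
\Omega\cdot Z(K)=\exp\bigl(\omega_{g_\Delta}+\theta(R_K)+\cdots\bigr).
\end{equation}
Here $\Delta=\Delta(M)$, and the dots stand for connected diagrams with at least three loops. The function $R_K$ is even and symmetric. It is a Laurent polynomial in $e^a,e^b,e^c$ divided by $\Delta(e^a)\Delta(e^b)\Delta(e^c)$.

\begin{proof}[Proof of Theorem~\ref{t:twoloop}]
Let $K$ and $K'$ present marked manifolds $M\sim M'$; the case $M=M'$ is included. Proposition~\ref{p:univ} and~(\ref{e:unwheel}) give $\Omega Z(K)\equiv\Omega Z(K')$. By Lemma~\ref{l:twoloop} and~(\ref{e:loops}), the Alexander polynomials agree, and $R_K-R_{K'}=\K f$ for an odd power series~$f$. By Keylemma~\ref{kl:rigid}, this series is a rational function of~$e^a$. This proves the first statement.

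Connected sum with an integral homology sphere~$P$ multiplies $Z(K)$ by the LMO-invariant of~$P$. This does not change~$\Delta$, and it adds to $R_K$ a fixed non-zero multiple of the Casson invariant of~$P$ (\cite{LMO}). So the second statement follows from the last part of Keylemma~\ref{kl:rigid}.
\end{proof}

The two-loop invariant thus distinguishes $M$ from its connected sum with the Poincar\'e sphere. These two manifolds have the same Alexander polynomial, and hence the same LMO-invariant. This accounts for the last line of the table in the introduction.

\begin{lemma}\label{l:seifert}
Let $M=M(q_1/\ell_1,\dots,q_n/\ell_n)$ have $H_1=\Z$. For either marking, $I(M)$ is the class of
$$e^{-s(M)\Theta/4}\exp\omega_{g_\Delta},\qquad\Delta=\Delta(M).$$
Moreover, $\Delta(M)$ depends only on $\ell_1,\dots,\ell_n$.
\end{lemma}

\begin{proof}
Replace each meridian with coefficient $\ell/q=\ell_i/q_i$ by a chain of unknots $y_1,\dots,y_m$, framed by the entries $a_1,\dots,a_m$ of the continued fraction. The component $y_1$ links the central unknot~$K$, which has colour~$x$. The linking matrix of the chain is positive definite, and its inverse $(l^{jk})$ satisfies
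$$l^{11}=q/\ell,\qquad l^{mm}=q^*/\ell,\qquad l^{1m}=\pm1/\ell.$$
After surgery on all chains, $K$ lies in a connected sum of lens spaces and has self-linking number $b_0-\sum q_i/\ell_i=0$.

We compute $\rho_K$ by Fact~\ref{f:rules}. On $y_1,\dots,y_{m-1}$ the factors $\Omega^{-1}$ and~$\Omega$ from rules (3) and~(4) cancel, and one factor $\Omega_{y_m}$ remains. By~(\ref{e:gauss}) and rule~(5), the chain contributes
$$\Omega_x^{-1}\,\Omega_{x/\ell}\,\exp\Bigl(-\frac q{2\ell}\,\stru xx+\frac\Theta{48}\Bigl(3m-\sum_ja_j-\frac{q^*}\ell\Bigr)\Bigr).$$
The central unknot contributes $\Omega_x^2\exp(\frac{b_0}2\stru xx-b_0\Theta/48)$. Since $b_0=\sum q_i/\ell_i$, the struts cancel. With Equation~(\ref{e:dedekind}) we get
\begin{equation}\label{e:rhoseifert}
\rho_K(Nx)=e^{-s(M)\Theta/4}\;\Omega_{Nx}^{\,2-n}\prod_{i=1}^n\Omega_{Nx/\ell_i}.
\end{equation}
The meridian of~$K$ is a regular fibre. So $|N|$ is the order of the monodromy, which is the least common multiple of the~$\ell_i$. The sign of~$N$ does not affect~(\ref{e:rhoseifert}).

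The product of the factors~$\Omega$ in~(\ref{e:rhoseifert}) is the exponential of a series of wheels. The left sides of (\ref{e:rhoseifert}) and~(\ref{e:loops}) both represent~$I(M)$. By Lemma~\ref{l:twoloop}, that series of wheels is $\omega_{g_\Delta}$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:seifert}]
If $\Delta$ and $s$ agree on $M$ and~$M'$, then $I(M)=I(M')$ by Lemma~\ref{l:seifert}, and $M\sim M'$ by Proposition~\ref{p:univ}.

Conversely, let $M\sim M'$. Apply Lemma~\ref{l:twoloop} to the two representatives given by Lemma~\ref{l:seifert}. It shows that $\Delta(M)=\Delta(M')$, and that the constant $s(M)-s(M')$ has the form $\K f$. Since $M$ is aspherical, $\Delta(M)\neq1$. Keylemma~\ref{kl:rigid} now implies $s(M)=s(M')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sign}]
Take the manifolds of Lemma~\ref{l:examples}. Reversing the orientation replaces each $q_i$ by $\ell_i-q_i$, so it preserves the orders of the exceptional fibres and the condition $s=0$. By Lemma~\ref{l:seifert}, all these manifolds and their mirror images have the same Alexander polynomial. By Theorem~\ref{t:seifert}, they have the same finite type invariants.
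\end{proof}

\end{document}
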